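# Universal measuring comonoids of Hopf monoids are Hopf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a Hopf monoid and $B$ a commutative monoid in a locally presentable symmetric monoidal closed category. Hyland, López Franco and Vasilakopoulou showed that the universal measuring comonoid $P(H,B)$ is Hopf if $H$ is cocommutative or if the category satisfies the fundamental theorem of comodules. We prove that it is always Hopf. In particular, the generalized Sweedler dual of any Hopf algebra over any commutative ring is a Hopf algebra.

The proof needs only coequalizers, and it works in braided categories when $H$ and $B$ centralize each other. Without that condition $P(H,B)$ may admit no bimonoid structure, but it is a Hopf monoid in the Drinfeld centre whenever the dualizable objects are dense. The same method applies to liftable adjoint pairs and to limits and colimits of Hopf monoids.

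## 1. Introduction

Let $\mathcal V$ be a braided monoidal category with unit $I$ and braiding $c$. Let $A,B$ be monoids and $C$ a comonoid. A *measuring* is a morphism $\sigma:A\otimes C\to B$ such that

$$\sigma(\mu_A\otimes1)=\mu_B(\sigma\otimes\sigma)(1\otimes c_{A,C}\otimes1)(1\otimes1\otimes\Delta_C),\qquad \sigma(\eta_A\otimes 1)=\eta_B\varepsilon_C. \tag{1}$$

When $\mathcal V$ is closed, this is the same as a monoid morphism $A\to[C,B]$.

The *universal measuring comonoid* $P(A,B)$ carries a measuring $\pi$ such that every measuring equals $\pi(1\otimes f)$ for a unique comonoid morphism $f:C\to P(A,B)$. It exists when $\mathcal V$ is locally presentable, braided and closed [HLV, Theorem 4.1]. The *generalized Sweedler dual* of $A$ is $A^\circ=P(A,I)$. The monoid $B$ is *commutative* if $\mu_Bc_{B,B}=\mu_B$.

### Previous results

Over a field, $H^\circ$ is a Hopf algebra whenever $H$ is [Sw]. The classical construction extends to noetherian rings under a purity hypothesis [AGW]. The best general results I know of are the following.

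* **Hyland, López Franco and Vasilakopoulou** [HLV, Theorems 9.1 and 10.11]. Let $\mathcal V$ be locally presentable, symmetric and closed, let $H$ be Hopf and let $B$ be commutative. Then $P(H,B)$ is Hopf in two cases:
  * $H$ is cocommutative;
  * every comodule in $\mathcal V$ is a filtered colimit of comodules that are dualizable in $\mathcal V$ (the *fundamental theorem of comodules*).

  In the second case they prove the same for op-Hopf monoids.

* **Porst and Street** [PS]. Over a commutative ring $R$, the dual $H^\circ$ of a Hopf algebra is Hopf provided the canonical map $\kappa:H^\circ\to H^*$ is an embedding. They describe this condition as needed. They obtain a dual adjunction on Hopf $R$-algebras when $R$ is noetherian and absolutely flat.

* **Goyvaerts and Vercruysse** [GV, Lemma 2.4 and Theorem 2.7]; see also [AGM]. A *liftable* adjoint pair between braided categories induces an adjunction between the categories of bimonoids. The published paper asserted the same for Hopf monoids. The corrected version adds hypotheses on the analogues of $\kappa$.

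### New results

**Theorem A.** *Let $\mathcal V$ be a braided monoidal category with coequalizers. Let $H$ be a bimonoid such that $H\otimes-$ preserves coequalizers, and let $B$ be a commutative monoid with*

$$c_{B,H}\,c_{H,B}=1. \tag{2}$$

*If $P=P(H,B)$ exists, it is canonically a bimonoid, and the following hold.*

1. *If $H$ is Hopf with antipode $s$, then $P$ is Hopf. Its antipode $S$ satisfies $\pi(1\otimes S)=\pi(s\otimes1)$, and $S$ is invertible if $s$ is.*
2. *If $H$ is op-Hopf, so is $P$.*
3. *For an arbitrary bimonoid $H$, the bimonoid $P$ is Hopf if and only if $\pi:H\otimes P\to B$ is convolution invertible.*

Condition (2) is automatic if $\mathcal V$ is symmetric or $B=I$. The assumptions on coequalizers and on the existence of $P$ are automatic if $\mathcal V$ is locally presentable and closed. So both hypotheses of [HLV] can be deleted, as can the hypothesis of [PS].

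**Corollary B.** *Let $\mathcal V$ be locally presentable, symmetric and closed, and let $B$ be a commutative monoid. Then $P(-,B)$ is a contravariant endofunctor of $\mathrm{Hopf}(\mathcal V)$, and there is a natural bijection*

$$\mathrm{Hopf}(\mathcal V)(K,P(H,B))\cong\mathrm{Hopf}(\mathcal V)(H,P(K,B)).$$

*In particular, $(-)^\circ$ gives a dual adjunction on Hopf algebras over every commutative ring.*

The next theorem describes what happens without (2).

**Theorem C.** *Let $\mathcal V$ be locally presentable, braided and closed, let $H$ be a Hopf monoid and let $B$ be a commutative monoid.*

1. *The comonoid $P(H,B)$ need not admit any bimonoid structure in $\mathcal V$. This can happen with $\mathcal V$ semisimple and $H$ cocommutative.*
2. *If $\mathcal V$ has a small dense full subcategory of dualizable objects, then $P(H,B)$ is the underlying comonoid of a canonical Hopf monoid in the Drinfeld centre $\mathcal Z(\mathcal V)$.*

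Theorem A is a special case of a general result, Theorem 4 below. That result also gives the following.

**Theorem D.**

1. *Let $G:\mathcal W\to\mathcal V$ be a braided lax monoidal functor with left adjoint $L$. Suppose the pair is liftable, that is, $\mathrm{Comon}(L)$ has a right adjoint and $\mathrm{Mon}(G)$ has a left adjoint. If $\mathcal V$ has coequalizers and $\mathcal W$ has equalizers, then the induced adjunction between bimonoids restricts to Hopf monoids.*
2. *If $\mathcal V$ is locally presentable, braided and closed, then $\mathrm{Hopf}(\mathcal V)$ is locally presentable, and it is both reflective and coreflective in $\mathrm{Bimon}(\mathcal V)$.*

Part 1 restores the published statement of [GV] whenever these (co)equalizers exist. For $R$-modules, Porst [Po] proved local presentability and coreflectivity for all $R$, and reflectivity for absolutely flat $R$. Agore, Gordienko and Vercruysse [AGV] prove (co)reflectivity in braided categories under a different list of conditions.

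In Section 7 we construct a finite Hopf algebra over $\mathbb Z/p^2$ for which $\kappa$ is not injective and both hypotheses of [HLV] fail.

### The method

The universal property of $P$ supplies a candidate antipode $S$. It does not directly give $S*1=\eta\varepsilon$, because $S*1$ is not known to be a comonoid morphism. We show instead that the coequalizer of $S*1$ and $\eta\varepsilon$ is a quotient comonoid of $P$ that still measures. Universality then makes the quotient map a split monomorphism.

The computation involved is dual to the familiar fact that the antipode axioms for an algebra anti-homomorphism can be checked on generators. That fact underlies Takeuchi's free Hopf algebra [Ta] and Porst's treatment of (co)limits [Po].

## 2. Braided correspondences

We suppress associativity and unit constraints. The hexagon identities then read

$$c_{X,Y\otimes Z}=(1\otimes c_{X,Z})(c_{X,Y}\otimes1),\qquad c_{X\otimes Y,Z}=(c_{X,Z}\otimes1)(1\otimes c_{Y,Z}).$$

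For a comonoid $C$, let $\Delta_n:C\to C^{\otimes n}$ be the iterated comultiplication. Put $C^{\rm cop}=(C,c\Delta,\varepsilon)$ and $C^{-\rm cop}=(C,c^{-1}\Delta,\varepsilon)$. These two constructions are mutually inverse automorphisms of the category of comonoids.

If $H$ is a bimonoid, then $H^{-\rm cop}$, with the same multiplication, is a bimonoid for the mirror braiding $\bar c_{X,Y}=c_{Y,X}^{-1}$. As in [HLV], $H$ is *op-Hopf* if this bimonoid has an antipode.

We give $\mathcal V^{\rm op}$ the braiding whose $(X,Y)$ component is the morphism $c_{Y,X}$ of $\mathcal V$. With this choice, the notions of bimonoid, Hopf monoid and op-Hopf monoid are self-dual.

**Definition.** Let $\mathcal V,\mathcal W$ be braided monoidal categories and let $M:\mathcal V^{\rm op}\times\mathcal W\to\mathbf{Set}$ be a functor. Write $\sigma:X\rightsquigarrow Y$ for an element of $M(X,Y)$, and write $g\sigma f$ for $M(f,g)(\sigma)$.

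We call $M$ a *braided correspondence* when it is equipped with an element $e:I\rightsquigarrow I$ and products

$$\boxtimes:M(X,Y)\times M(X',Y')\to M(X\otimes X',Y\otimes Y')$$

that are associative, have unit $e$, and satisfy

$$(g\sigma f)\boxtimes(g'\tau f')=(g\otimes g')(\sigma\boxtimes\tau)(f\otimes f'),$$

$$c_{Y,Y'}(\sigma\boxtimes\tau)=(\tau\boxtimes\sigma)c_{X,X'}. \tag{3}$$

Fix such an $M$. For comonoids $C$ in $\mathcal V$ and $A$ in $\mathcal W$, a *measuring* is an element $\sigma:C\rightsquigarrow A$ with

$$\Delta_A\sigma=(\sigma\boxtimes\sigma)\Delta_C,\qquad\varepsilon_A\sigma=e\varepsilon_C. \tag{4}$$

Section 4 shows that (1) is a special case.

Measurings are stable under composition with comonoid morphisms on either side. A measuring $\pi:P\rightsquigarrow A$ is *universal* if every measuring $C\rightsquigarrow A$ equals $\pi f$ for a unique comonoid morphism $f:C\to P$.

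By (3), $\sigma$ is a measuring $C\rightsquigarrow A$ if and only if it is a measuring $C^{\rm cop}\rightsquigarrow A^{\rm cop}$. Consequently:

$$\text{if }\pi:P\rightsquigarrow A\text{ is universal, so are }\pi:P^{\pm\rm cop}\rightsquigarrow A^{\pm\rm cop}. \tag{5}$$

The first lemma is the usual construction of the bimonoid structure [GM, GV, HLV, PS], in this language.

**Lemma 1.** *Let $H$ be a bimonoid in $\mathcal W$ and let $\pi:P\rightsquigarrow H$ be a universal measuring. The comonoid $P$ has a unique bimonoid structure such that*

$$\pi\mu_P=\mu_H(\pi\boxtimes\pi),\qquad\pi\eta_P=\eta_He. \tag{6}$$

*If $K$ is a bimonoid in $\mathcal V$, then a comonoid morphism $f:K\to P$ is a bimonoid morphism if and only if $\sigma=\pi f$ satisfies $\sigma\mu_K=\mu_H(\sigma\boxtimes\sigma)$ and $\sigma\eta_K=\eta_He$.*

*Proof.* The element $e$ is a measuring. If $\sigma$ and $\tau$ are measurings, so is $\sigma\boxtimes\tau$. Indeed, the counit condition is clear, and (3) gives

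$$\begin{aligned}(1\otimes c\otimes1)(\Delta\otimes\Delta)(\sigma\boxtimes\tau)&=(1\otimes c\otimes1)(\sigma\boxtimes\sigma\boxtimes\tau\boxtimes\tau)(\Delta\otimes\Delta)\\&=(\sigma\boxtimes\tau\boxtimes\sigma\boxtimes\tau)(1\otimes c\otimes1)(\Delta\otimes\Delta).\end{aligned}$$

Since $\mu_H$ and $\eta_H$ are comonoid morphisms, the right-hand sides of (6) are measurings. They determine unique comonoid morphisms $\mu_P$ and $\eta_P$.

The associativity and unit laws are equations between comonoid morphisms into $P$. They can therefore be checked after composing with $\pi$, where they follow from the laws for $H$. The equations $f\mu_K=\mu_P(f\otimes f)$ and $f\eta_K=\eta_P$ can be checked in the same way, which gives the last assertion. ∎

For a comonoid $C$ in $\mathcal V$ and a monoid $A$ in $\mathcal W$, the set $M(C,A)$ is a monoid under the *convolution*

$$\alpha*\beta=\mu_A(\alpha\boxtimes\beta)\Delta_C,$$

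with unit $\eta_Ae\varepsilon_C$. Monoid morphisms $A\to A'$ induce homomorphisms of convolution monoids. By (6), the map $\mathcal V(C,P)\to M(C,H)$, $f\mapsto\pi f$, is also a homomorphism for convolution.

## 3. The antipode theorem

Call $M$ *exact at* $A\in\mathcal W$ if $\mathcal V$ has coequalizers and the functors $M(-,I)$, $M(-,A)$ and $M(-,A\otimes A)$ send them to equalizers.

**Lemma 2.** *Let $\pi:P\rightsquigarrow A$ be a universal measuring, with $M$ exact at $A$. Let $u,v:X\to P$ be morphisms of $\mathcal V$ with coequalizer $q:P\to Q$. Suppose that*

$$\pi u=\pi v,\qquad\varepsilon u=\varepsilon v,\qquad(q\otimes q)\Delta u=(q\otimes q)\Delta v.$$

*Then $u=v$.*

*Proof.* The last two equations give morphisms $\Delta_Q$ and $\varepsilon_Q$ with $\Delta_Qq=(q\otimes q)\Delta$ and $\varepsilon_Qq=\varepsilon$. The comonoid axioms for $Q$ hold after precomposition with $q$. For example,

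$$(\Delta_Q\otimes1)\Delta_Qq=q^{\otimes3}\Delta_3=(1\otimes\Delta_Q)\Delta_Qq.$$

Since $q$ is an epimorphism, $Q$ is a comonoid and $q$ is a comonoid morphism.

The first equation and exactness give $\rho:Q\rightsquigarrow A$ with $\rho q=\pi$. Then

$$\Delta_A\rho q=(\pi\boxtimes\pi)\Delta=(\rho\boxtimes\rho)\Delta_Qq,\qquad\varepsilon_A\rho q=e\varepsilon_Qq.$$

By exactness we may cancel $q$, so $\rho$ is a measuring.

Let $r:Q\to P$ be the comonoid morphism with $\pi r=\rho$. Then $rq$ is a comonoid endomorphism of $P$ with $\pi rq=\pi$, so $rq=1$. Hence $u=rqu=rqv=v$. ∎

**Lemma 3.** *Let $H$ be a bimonoid in $\mathcal W$. If a measuring $\sigma:C\rightsquigarrow H$ has a convolution inverse $\tau$, then $\tau$ is a measuring $C^{\rm cop}\rightsquigarrow H$.*

*Proof.* The morphisms $i_1=1\otimes\eta$, $i_2=\eta\otimes1$ and $\Delta_H$ are monoid morphisms $H\to H\otimes H$. Moreover,

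$$\mu_{H\otimes H}(i_1\otimes i_2)=1,\qquad\mu_{H\otimes H}(i_2\otimes i_1)=c_{H,H}.$$

So (4) says that $\Delta_H\sigma=(i_1\sigma)*(i_2\sigma)$ in the monoid $M(C,H\otimes H)$. Taking inverses and using (3), we get

$$\Delta_H\tau=(i_2\tau)*(i_1\tau)=c_{H,H}(\tau\boxtimes\tau)\Delta_C=(\tau\boxtimes\tau)c_{C,C}\Delta_C.$$

Finally, $\varepsilon_H\tau$ is the inverse of $\varepsilon_H\sigma=e\varepsilon_C$, which is the unit of $M(C,I)$. Hence $\varepsilon_H\tau=e\varepsilon_C$. ∎

**Theorem 4.** *Let $H$ be a bimonoid in $\mathcal W$, let $M$ be exact at $H$, and let $\pi:P\rightsquigarrow H$ be a universal measuring. Give $P$ the bimonoid structure of Lemma 1.*

*(a) A comonoid morphism $f:C\to P$ is convolution invertible if and only if $\pi f$ is. In particular, $P$ is Hopf if and only if $\pi$ is convolution invertible.*

*(b) If $H$ has an antipode $s$, then $P$ has an antipode $S$, and $\pi S=s\pi$. If $s$ is an isomorphism, so is $S$.*

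*(c) If $H$ is op-Hopf, so is $P$.*

*Proof.* (a) Composition with $\pi$ is a homomorphism, so it preserves invertibility.

Conversely, suppose that $\pi f$ has an inverse $\tau$. By Lemma 3 and universality, there is $g:C\to P$ with

$$\pi g=\tau,\qquad\Delta g=c(g\otimes g)\Delta,\qquad\varepsilon g=\varepsilon.$$

Put $u=g*f$ and $v=f*g$. Then $\pi u=\pi v=\pi\eta\varepsilon$ and $\varepsilon u=\varepsilon v=\varepsilon$. We apply Lemma 2 to the pairs $(u,\eta\varepsilon)$ and $(v,\eta\varepsilon)$. Only its third hypothesis remains to be checked.

The bimonoid axiom, the hexagon identity and naturality of $c$ give, in turn,

$$\begin{aligned}\Delta u&=(\mu\otimes\mu)(1\otimes c\otimes1)(c\otimes1\otimes1)(g\otimes g\otimes f\otimes f)\Delta_4\\&=(\mu\otimes\mu)(c_{P,P\otimes P}\otimes1)(g\otimes g\otimes f\otimes f)\Delta_4\\&=(1\otimes\mu)(c_{P,P}\otimes1)(g\otimes u\otimes f)\Delta_3.\end{aligned}$$

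(For modules over a ring, this says $\Delta u(x)=u(x_{(2)})\otimes g(x_{(1)})f(x_{(3)})$.)

Let $q:P\to Q$ be the coequalizer of $u$ and $\eta\varepsilon$. Then

$$\begin{aligned}(q\otimes1)\Delta u&=(1\otimes\mu)(c_{P,Q}\otimes1)(g\otimes qu\otimes f)\Delta_3\\&=(1\otimes\mu)(c_{P,Q}\otimes1)(g\otimes q\eta\varepsilon\otimes f)\Delta_3\\&=q\eta\otimes u.\end{aligned}$$

It follows that

$$(q\otimes q)\Delta u=q\eta\otimes q\eta\varepsilon=(q\otimes q)\Delta\eta\varepsilon.$$

Lemma 2 gives $u=\eta\varepsilon$.

In the same way,

$$\begin{aligned}\Delta v&=(\mu\otimes\mu)(1\otimes c_{P\otimes P,P})(f\otimes f\otimes g\otimes g)\Delta_4\\&=(\mu\otimes1)(1\otimes c_{P,P})(f\otimes v\otimes g)\Delta_3.\end{aligned}$$

If $q'$ is the coequalizer of $v$ and $\eta\varepsilon$, this gives $(1\otimes q')\Delta v=v\otimes q'\eta$. Hence $(q'\otimes q')\Delta v=(q'\otimes q')\Delta\eta\varepsilon$, and Lemma 2 gives $v=\eta\varepsilon$.

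Thus $g$ is the convolution inverse of $f$. The last assertion of (a) is the case $f=1_P$.

(b) We have

$$(s\pi)*\pi=\mu_H(s\otimes1)(\pi\boxtimes\pi)\Delta_P=\mu_H(s\otimes1)\Delta_H\pi=\eta_He\varepsilon_P,$$

and likewise $\pi*(s\pi)=\eta_He\varepsilon_P$. By (a) and its proof, $P$ has an antipode, namely the comonoid morphism $S:P^{\rm cop}\to P$ with $\pi S=s\pi$.

The antipode $s$ is a comonoid morphism $H^{\rm cop}\to H$. If it is an isomorphism, then $s\pi:P^{\rm cop}\rightsquigarrow H$ is universal by (5). In that case $S$ compares two universal measurings, so it is an isomorphism.

(c) Equation (3) also holds for the mirror braidings. By (5), $\pi:P^{-\rm cop}\rightsquigarrow H^{-\rm cop}$ is universal. For the mirror braiding, $P^{-\rm cop}$ is a bimonoid satisfying (6), so it carries the structure of Lemma 1. Now apply (b) to $H^{-\rm cop}$. ∎

## 4. Universal measuring comonoids

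**Proof of Theorem A.** Let $\mathcal C\subseteq\mathcal V$ be the full subcategory of objects $Y$ with $c_{B,Y}c_{Y,B}=1$. It contains $I$ and $H$, and by the hexagon identities it is closed under $\otimes$. Put $\mathcal W=\mathcal C^{\rm op}$, and define

$$M(X,Y)=\mathcal V(Y\otimes X,B),\qquad e=\eta_B.$$

For $\sigma:Y\otimes X\to B$ and $\tau:Y'\otimes X'\to B$, define

$$\sigma\boxtimes\tau=\mu_B(\sigma\otimes\tau)(1_Y\otimes c_{Y',X}\otimes1_{X'}).$$

This product is natural and unital. It is associative by the hexagon identities and the associativity of $B$.

We check (3). Its two sides are morphisms $Y'\otimes Y\otimes X\otimes X'\to B$ of $\mathcal V$. The left side is

$$\mu_B(\sigma\otimes\tau)(c_{Y',Y\otimes X}\otimes1)=\mu_B(1_B\otimes\tau)(c_{Y',B}\otimes1)(1\otimes\sigma\otimes1).$$

The right side is

$$\mu_B(\tau\otimes\sigma)(1\otimes c_{Y\otimes X,X'})=\mu_B(\tau\otimes1_B)(1\otimes c_{B,X'})(1\otimes\sigma\otimes1).$$

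Since $B$ is commutative,

$$\mu_B(1_B\otimes\tau)=\mu_Bc_{B,B}(1_B\otimes\tau)=\mu_B(\tau\otimes1_B)(1\otimes c_{B,X'})(c_{B,Y'}\otimes1).$$

The two sides therefore agree, because $c_{B,Y'}c_{Y',B}=1$. So $M$ is a braided correspondence.

A comonoid in $\mathcal W$ is a monoid in $\mathcal C$, and (4) is exactly (1). Since $H\otimes-$ preserves coequalizers, so does $H\otimes H\otimes-$, and hence $M$ is exact at $H$. Convolution in $M(P,H)$ is the usual convolution of morphisms from the comonoid $H\otimes P$ to the monoid $B$. Theorem A now follows from Lemma 1 and Theorem 4. ∎

**Proof of Corollary B.** By Lemma 1, $P(-,B)$ is functorial on bimonoids. The same lemma identifies bimonoid morphisms $K\to P(H,B)$, naturally in $H$ and $K$, with morphisms $\sigma:H\otimes K\to B$ that satisfy (1) together with

$$\sigma(1\otimes\mu_K)=\mu_B(\sigma\otimes\sigma)(1\otimes c\otimes1)(\Delta_H\otimes1\otimes1),\qquad\sigma(1\otimes\eta_K)=\eta_B\varepsilon_H.$$

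These are the *bimeasurings* of [GM]. The symmetry $H\otimes K\cong K\otimes H$ interchanges the two pairs of equations. This gives the bijection for bimonoids.

Hopf monoids form a full subcategory of bimonoids, and $P(-,B)$ preserves this subcategory by Theorem A. ∎

Part 3 of Theorem A also applies to bimonoids that are not Hopf. For example, there are bialgebras with only a one-sided antipode [GNT].

**Corollary 5.** *Over a field, let $H$ be a bialgebra with a one-sided antipode and let $B$ be a commutative algebra. Then $P(H,B)$ is a Hopf algebra.*

*Proof.* The computation in Theorem 4(b) gives a one-sided convolution inverse of $\pi$. The coalgebra $H\otimes P$ is the union of its finite-dimensional subcoalgebras $E$. Each algebra $\mathrm{Hom}(E,B)$ is free of finite rank over the commutative ring $B$. By determinants in the regular representation, one-sided inverses in it are two-sided. Hence $\pi$ is convolution invertible. ∎

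## 5. Proof of Theorem D

**Part 1.** Let $G_2$ and $G_0$ be the lax monoidal structure of $G$. Put

$$M(X,Y)=\mathcal V(X,GY),\qquad\sigma\boxtimes\tau=G_2(\sigma\otimes\tau),\qquad e=G_0.$$

This is a braided correspondence because $G$ is braided. It is exact at every object because each $M(-,Y)$ is representable.

Under the bijection $M(X,Y)\cong\mathcal W(LX,Y)$, measurings $C\rightsquigarrow A$ correspond to comonoid morphisms $LC\to A$ [GV, Lemma 2.5]. So if $\underline G$ is right adjoint to $\mathrm{Comon}(L)$, the counit gives a universal measuring $\underline GH\rightsquigarrow H$.

The bimonoid structure on $\underline GH$ in [GV] is induced by the mate of the oplax structure of $\mathrm{Comon}(L)$. This means exactly that it satisfies (6). By Theorem 4, $\underline G$ preserves Hopf monoids.

For the lifted left adjoint, apply the same argument to the braided lax monoidal functor $L^{\rm op}:\mathcal V^{\rm op}\to\mathcal W^{\rm op}$, whose left adjoint is $G^{\rm op}$. This uses the equalizers of $\mathcal W$.

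Both adjoints thus preserve the full subcategories of Hopf monoids, so the adjunction restricts. ∎

**Part 2.** By [HLV, Proposition 2.9 and the following paragraph], the monoids and the comonoids in a locally presentable monoidal category form locally presentable categories, and $\mathrm{Comon}(\mathcal V)$ is again locally presentable monoidal. Hence $\mathrm{Mon}(\mathcal V)$, $\mathrm{Comon}(\mathcal V)$ and $\mathrm{Bimon}(\mathcal V)=\mathrm{Mon}(\mathrm{Comon}(\mathcal V))$ are locally presentable.

Let $J$ be a small category, and let $\mathcal W=[J,\mathcal V]$ with the pointwise braided structure. Let $M(X,Y)$ be the set of cones from $X$ to the diagram $Y$, with $\boxtimes$ the componentwise tensor product. This is a braided correspondence, and it is exact at every object. A universal measuring for $M$ is precisely a limit cone in $\mathrm{Comon}(\mathcal V)$.

A diagram of Hopf monoids is a Hopf monoid in $\mathcal W$, because bimonoid morphisms commute with antipodes. By Lemma 1, its limit in $\mathrm{Comon}(\mathcal V)$, with the structure (6), is its limit in $\mathrm{Bimon}(\mathcal V)$. By Theorem 4, this limit is Hopf.

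This argument used only coequalizers in $\mathcal V$ and limits in $\mathrm{Comon}(\mathcal V)$, so it also applies to $\mathcal V^{\rm op}$. Thus $\mathrm{Hopf}(\mathcal V)$ is closed in $\mathrm{Bimon}(\mathcal V)$ under all small limits and colimits.

A full subcategory of a locally presentable category that is closed under limits and filtered colimits is reflective and locally presentable [AR, Theorem 2.48 and its corollary]. The inclusion is then a cocontinuous functor between locally presentable categories, so it also has a right adjoint. ∎

## 6. Proof of Theorem C

### Part 1: a counterexample

Let $k$ be a field of characteristic not $2$. Let $\mathcal V$ be the category of $(\mathbb Z/2)^2$-graded vector spaces, with braiding

$$c(v\otimes w)=\chi(|v|,|w|)\,w\otimes v,\qquad\chi\big((i,j),(i',j')\big)=(-1)^{(i+j)i'}.$$

Put $a=(1,0)$, $b=(0,1)$ and $d=a+b$. Then

$$\chi(a,a)=\chi(a,d)=-1,\qquad\chi(b,b)=\chi(d,d)=1.$$

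Let $H=k[x]/(x^2)$, with $x$ primitive of degree $a$. This is a cocommutative Hopf monoid in $\mathcal V$. Let $B=k[y]/(y^2-1)$, with $y$ of degree $b$. This is a commutative monoid in $\mathcal V$. The first equation of (1) reads

$$\sigma(hh'\otimes z)=\sum\chi(|h'|,|z_{(1)}|)\,\sigma(h\otimes z_{(1)})\,\sigma(h'\otimes z_{(2)}). \tag{7}$$

Let $C=kg\oplus kt$, where $g$ is grouplike of degree $0$, $t$ has degree $d$, and $\Delta t=t\otimes g+g\otimes t$. The formulas

$$\sigma(1\otimes g)=1,\qquad\sigma(x\otimes t)=y,\qquad\sigma(1\otimes t)=\sigma(x\otimes g)=0$$

define a measuring. Indeed, (7) is immediate when $h=1$ or $h'=1$. When $h=h'=x$, every term on the right contains the factor $\sigma(x\otimes g)=0$. Write $g,t$ also for the images of these elements in $P=P(H,B)$.

Suppose that the comonoid $P$ has a bimonoid structure in $\mathcal V$. Comonoid morphisms $I\to P$ correspond to monoid morphisms $H\to B$. There is only one of these, since $B$ vanishes in degree $a$. So the unit of $P$ is $g$. Since $\chi(d,d)=1$,

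$$\Delta(t^2)=t^2\otimes g+2\,t\otimes t+g\otimes t^2.$$

Now (7) gives

$$0=\pi(x^2\otimes t^2)=2\chi(a,d)\,y^2=-2,$$

a contradiction. ∎

In particular, $P(-,-)$ need not be a monoidal functor when $\mathcal V$ is merely braided. The introduction of [HLV] states that it is, although their Corollary 5.3 asserts this only in the symmetric case.

### Part 2: the centre

An object of $\mathcal Z=\mathcal Z(\mathcal V)$ is an object $X$ of $\mathcal V$ with a *half-braiding*. This is a natural isomorphism $\gamma_D:X\otimes D\to D\otimes X$ satisfying

$$\gamma_I=1,\qquad\gamma_{D\otimes D'}=(1\otimes\gamma_{D'})(\gamma_D\otimes1). \tag{8}$$

The braiding of $(X,\gamma)$ with $(X',\gamma')$ is $\gamma_{X'}$. Let $U:\mathcal Z\to\mathcal V$ be the strict monoidal forgetful functor, and put

$$H^+=(H,c_{H,-}),\qquad B^-=(B,c_{-,B}^{-1}).$$

Then $H^+$ is a Hopf monoid in $\mathcal Z$, and $B^-$ is a commutative monoid in $\mathcal Z$. Their double braiding is $c_{H,B}^{-1}c_{H,B}=1$, so they satisfy (2).

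We will show that $P_{\mathcal Z}(H^+,B^-)$ exists, is Hopf, and has underlying comonoid $P(H,B)$.

*Step 1: the central monad.* We recall the construction of [DS, BV]. Enlarge the given dense subcategory to a small full subcategory $\mathcal D$ of dualizable objects that contains $I$ and is closed under $\otimes$ and duals. It is still dense. Write $\mathrm{ev}:D^\vee\otimes D\to I$ and $\mathrm{coev}:I\to D\otimes D^\vee$, and put

$$TX=\int^{D\in\mathcal D}D^\vee\otimes X\otimes D,$$

with coprojections $j_D$. Then $T$ is a cocontinuous monad, with unit $\iota=j_I$ and multiplication induced by the morphisms $j_{D\otimes D'}$.

Morphisms $\alpha:TX\to X$ correspond to families $\gamma_D:X\otimes D\to D\otimes X$ natural in $D\in\mathcal D$, through the formula

$$\alpha j_D=(\mathrm{ev}\otimes1)(1\otimes\gamma_D).$$

The algebra axioms for $\alpha$ correspond to (8). By (8) and naturality with respect to $\mathrm{ev}$ and $\mathrm{coev}$, the morphism $\gamma_{D^\vee}$ has the inverse

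$$\gamma_{D^\vee}^{-1}=(\mathrm{ev}\otimes1\otimes1)(1\otimes\gamma_D\otimes1)(1\otimes1\otimes\mathrm{coev}). \tag{9}$$

So every component of $\gamma$ is invertible. Since $\mathcal D$ is dense and $\otimes$ is cocontinuous in each variable, $\gamma$ extends uniquely to a half-braiding on all of $\mathcal V$. Thus $\mathcal Z$ is the category of $T$-algebras.

It follows that $\mathcal Z$ is locally presentable, that $U$ creates colimits, and that $U$ has a left adjoint $F$ with $UF=T$. The tensor product of $\mathcal Z$ is then cocontinuous in each variable, so $\mathcal Z$ is closed. Therefore $\widetilde P=P_{\mathcal Z}(H^+,B^-)$ exists. It is Hopf by Theorem A.

*Step 2: a projection formula.* Let $Y=(UY,\gamma)$ be in $\mathcal Z$ and let $X$ be in $\mathcal V$. Let $h:F(UY\otimes X)\to Y\otimes FX$ be the transpose of $1\otimes\iota_X$.

The half-braiding $\gamma'$ of $FX$ satisfies $\gamma'_D(\iota_X\otimes1)=(1\otimes j_D)(\mathrm{coev}\otimes1\otimes1)$. The half-braiding of $Y\otimes FX$ is $(\gamma_D\otimes1)(1\otimes\gamma'_D)$. Together with (9), this gives

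$$h\,j_D=(1_Y\otimes j_D)(\gamma_{D^\vee}^{-1}\otimes1_X\otimes1_D).$$

Since $UY\otimes-$ preserves the coend, $h$ is invertible. Hence, for every $N\in\mathcal Z$, restriction along $1\otimes\iota_X$ is a bijection

$$\mathcal Z(Y\otimes FX,N)\cong\mathcal V(UY\otimes X,UN). \tag{10}$$

*Step 3: comparing measurings.* Since $U$ is strict monoidal, $F\dashv U$ is an opmonoidal adjunction by doctrinal adjunction [Ke]. It therefore lifts to comonoids. In particular, for a comonoid $C$ in $\mathcal V$, the object $FC$ is a comonoid and $\iota_C:C\to UFC$ is a comonoid morphism.

Let $\tau:H^+\otimes FC\to B^-$ correspond under (10) to $\sigma=\tau(1\otimes\iota_C)$. The equations (1) for $\tau$ are equations between morphisms $H^+\otimes H^+\otimes FC\to B^-$ and $FC\to B^-$ of $\mathcal Z$.

The braiding of $H^+$ with $FC$ is $c_{H,UFC}$, so these equations restrict along $\iota_C$ to the equations (1) for $\sigma$. By (10), $\tau$ is a measuring if and only if $\sigma$ is. We obtain bijections, natural in $C$:

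$$\begin{aligned}\mathrm{Comon}(\mathcal V)(C,U\widetilde P)&\cong\mathrm{Comon}(\mathcal Z)(FC,\widetilde P)\\&\cong\{\text{measurings }H^+\otimes FC\to B^-\}\\&\cong\{\text{measurings }H\otimes C\to B\}.\end{aligned}$$

Thus $U\widetilde P\cong P(H,B)$ as comonoids. ∎

## 7. An example outside the earlier theorems

**Proposition 6.** *Let $p$ be a prime and $R=\mathbb Z/p^2$. The fundamental theorem of comodules fails for $R$-modules. Moreover, there is a finite Hopf $R$-algebra $H$, neither commutative nor cocommutative, for which the map $\kappa:H^\circ\to H^*$, $w\mapsto\pi(-\otimes w)$, is not injective.*

Nevertheless, $H^\circ$ is a Hopf algebra by Theorem A.

*Proof.* The comodule $\mathbb F_p$ over the trivial coalgebra $R$ is not flat. So it is not a filtered colimit of finitely generated projective modules, and the fundamental theorem fails.

*Construction of $H$.* Consider the Hopf $\mathbb F_p$-algebra

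$$K=\mathbb F_p[x]/(x^p)\otimes\mathbb F_p[S_3]\otimes\mathbb F_p[S_3]^*,$$

with $x$ primitive. It is neither commutative nor cocommutative.

Write $K^{\otimes n}=\mathbb F_p1\oplus N_n$, where $N_n$ is the kernel of the counit. Every structure map of $K$, and the flip of $K\otimes K$, preserves units and counits. Each of them therefore has the form $1\oplus f$ with respect to these decompositions.

Put $H=R\oplus N_1$. Since $N_1\otimes_RN_1=N_1\otimes_{\mathbb F_p}N_1$, we have $H^{\otimes_Rn}=R\oplus N_n$. The assignment $1\oplus f\mapsto1_R\oplus f$ respects composition, tensor products and flips. It thus makes $H$ a Hopf $R$-algebra with $H/pH=K$. In particular, $H$ is neither commutative nor cocommutative.

*A measuring.* Let $\delta:K\to\mathbb F_p$ be the coefficient of $x$ in the first factor, tensored with the counits of the other two factors. Let $\varphi\in H^*$ be the composite

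$$H\to K\xrightarrow{\ \delta\ }\mathbb F_p\cong pR\subset R.$$

Then $\varphi\neq0$, $\varphi(1)=0$, and

$$\varphi(hh')=\varphi(h)\varepsilon(h')+\varepsilon(h)\varphi(h'),\qquad\varphi(h)\varphi(h')=0.$$

Let $C$ be the coalgebra with $R$-basis $z_0,z_1,z_2$ and $\Delta z_n=\sum_{i+j=n}z_i\otimes z_j$. The identities above say that

$$\sigma(-\otimes z_0)=\varepsilon,\qquad\sigma(-\otimes z_1)=\varphi,\qquad\sigma(-\otimes z_2)=0$$

defines a measuring $H\otimes C\to R$.

*A nonzero element of $\ker\kappa$.* Let $w\in H^\circ$ be the image of $z_2$. Then $\kappa(w)=0$, whereas

$$(\kappa\otimes\kappa)\Delta w=\varphi\otimes\varphi\in H^*\otimes_RH^*.$$

The functional $\varphi$ is a nonzero element of the direct summand $\mathrm{Hom}_R(N_1,R)$ of $H^*$, and this summand is an $\mathbb F_p$-vector space. Hence $\varphi\otimes\varphi\neq0$, and so $w\neq0$. ∎
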